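\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Asymptotic Linear Programming Bounds for Lee Codes over Every Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of Delsarte's linear program are constructed for long codes in the Lee metric over an arbitrary alphabet $\Z_q$. The resulting upper bound on the rate is given by a variational formula, which contains Lee analogues of both McEliece--Rodemich--Rumsey--Welch bounds and lies strictly below them and below the Elias bound. The formula is shown to be the exact limit of all solutions made of a linear factor and the square of a positive semidefinite, possibly matrix-valued, kernel. At distance $\varepsilon$ from the Plotkin point, it matches the Gilbert--Varshamov bound up to a factor $(1+o(1))\log(1/\varepsilon)$.
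\end{abstract}

\maketitle

This letter extends to the Lee metric the asymptotic linear programming bounds of McEliece, Rodemich, Rumsey and Welch (MRRW) \cite{MRRW}. It also determines how far solutions of their type can go. The Lee weight of $a\in\Z_q=\{0,\dots,q-1\}$ is $w(a)=\min(a,q-a)$, and the distance between $x,y\in\Z_q^n$ is $w(x-y)=\sum_i w(x_i-y_i)$. (See \cite{Berlekamp} for background.) Let $A_q(n,d)$ be the largest size of a code with minimum distance at least $d$. The quantity of interest is
\begin{equation}
R_q(\delta)=\limsup_{n\to\infty}\frac1n\log A_q(n,\delta n),
\end{equation}
with natural logarithms throughout. It vanishes beyond the Plotkin point $D=q^{-1}\sum_a w(a)$.

For $q\le4$ the problem is one about the Hamming metric. For $q\ge5$ and $0<\delta<D$, the classical estimates are the Gilbert--Varshamov and Elias bounds \cite{Berlekamp,Astola84}
\begin{equation}\label{classical}
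G(\delta)\le R_q(\delta)\le G\big(D-\sqrt{D(D-\delta)}\big).
\end{equation}
Here $G(\theta)$ is the minimum of $\log q-H(Q)$ over the distributions $Q$ of mean weight at most $\theta$, and $H$ is the Shannon entropy. Sharper forms of the Elias bound for general distances are given in \cite{Piret,Dalai}. One can also embed the code in a Hamming space or a sphere and apply the bounds known there \cite{MRRW,KL}. The linear program of the Lee scheme itself goes back to \cite{Astola82} and has been studied numerically \cite{AstolaTabus}, but we know of no asymptotic solution of MRRW type for it.

Recall Delsarte's inequality \cite{Delsarte}. If the real kernel $F(x-y)$ is positive semidefinite, $\sum_zF(z)>0$, and $F(z)\le0$ whenever $w(z)\ge d$, then
\begin{equation}\label{delsarte}
A_q(n,d)\le v(F):=\frac{q^nF(0)}{\sum_zF(z)}.
\end{equation}
Averaging over permutations and sign changes of the coordinates turns such an $F$ into a solution of the program in \cite{Astola82}.

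The model case is $q=2$. One takes $F=(d-w)P^2$, where the Krawtchouk coefficients of $P$ form the top eigenvector of a truncated Jacobi matrix with couplings $\frac12\sqrt{j(n+1-j)}$. This spectral reading of \cite{MRRW} is developed in \cite{FT,BN,NS}. For larger $q$, the chain becomes a simplex of lattice points and the eigenfunctions become multivariate Krawtchouk polynomials \cite{Griffiths}, as in the work of Barg and Purkayastha on ordered codes \cite{BP}. The second MRRW bound presents a further difficulty. It requires an analysis of the words of fixed composition, and their algebra of invariant kernels is in general no longer commutative. We shall avoid diagonalizing this algebra.

The binary MRRW bounds were recently improved by attaching subspaces \cite{OpenAI} or mixed quantum states \cite{AG} to the codewords. To allow for this, let $p=(p_{xy})_{x,y\in\Z_q^n}$ be a positive semidefinite block matrix with blocks of any finite size, and put
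\begin{equation}\label{form}
F_p(z)=\big(d-w(z)\big)\sum_x\|p_{x+z,x}\|^2 .
\end{equation}
All matrix norms are Hilbert--Schmidt norms.

The answer involves a single letter. Call $T=(T_{ab})_{a,b\in\Z_q}$ \emph{admissible of size $r$} if it is a positive semidefinite operator on $\C^q\otimes\C^r$ with $\tr T^2=1$. Let $\cD$ erase the off-diagonal blocks of a matrix and let $S(\rho)=-\tr\rho\log\rho$. Define
\begin{eqnarray}
\Delta(T)&=&\sum_{a,b}w(a-b)\|T_{ab}\|^2,\\
\cR(T)&=&\log q+S(T^2)-S\big(\cD(T^2)\big).
\end{eqnarray}
Let $B_r(\delta)$ be the minimum of $\cR(T)$ over the admissible $T$ of size $r$ with $\Delta(T)\le\delta$, and let $B=\inf_rB_r$.

\medskip\noindent
\textbf{Theorem.} \emph{Let $q\ge2$.}

(a) \emph{For every $\delta>0$, $R_q(\delta)\le B(\delta)$. This bound is obtained from (\ref{delsarte}) with functions of the form (\ref{form}).}

(b) \emph{For all $n$ and $d$, every function (\ref{form}) with $\sum_zF_p(z)>0$ has $v(F_p)\ge e^{nB(d/n)}$.}

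(c) \emph{For $0<\delta<D$ and every $r$, $B(\delta)<B_r(\delta)$.}
\medskip

The closest earlier result is the Hamming-metric criterion of Alrabiah and Guruswami \cite{AG}. If $T^2$ is the Gram operator of a uniform ensemble of quantum states, then $\cR(T)$ is its Holevo information and $\Delta(T)$ is the mean distortion of its pretty good measurement. For $q=2$ these are the two quantities compared in \cite{AG}, and we claim no new binary bound.

We proceed in the following order. We first write the Lee distance as a positive map and solve a truncated eigenvalue problem for it, which gives (a). An entropy argument then gives (b), and two perturbations give (c). Finally we specialize $T$ to obtain explicit bounds and compare them with the earlier ones.

Put $h=\lfloor q/2\rfloor$ and $J=\{1,\dots,h\}\subset\Z_q$. Exactly $h-w(a-b)$ of the $q$ arcs $J+j$ contain both $a$ and $b$. Taking Fourier transforms, with $\omega=e^{2\pi i/q}$, we get
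\begin{equation}\label{fourier}
w(a)=D-\sum_{k\ne0}\lambda_k\omega^{ka},\quad
\lambda_k=\frac{\sin^2(\pi kh/q)}{q\sin^2(\pi k/q)}.
\end{equation}

Fix an admissible $T$ of size $r$ and write $\rho=T^2$. We work in the space
\begin{equation}
\cH=(\C^q\otimes\C^r)^{\otimes n}=\bigoplus_{x\in\Z_q^n}\cH_x .
\end{equation}
Let $E_{ij}$ project onto the sum of the $\cH_x$ with $x_i\in J+j$. The count of arcs shows that the map
\begin{equation}
\Phi(p)=\sum_{i=1}^n\sum_{j\in\Z_q}E_{ij}\,p\,E_{ij}
\end{equation}
acts on blocks by
\begin{equation}\label{blocks}
\Phi(p)_{xy}=\big(nh-w(x-y)\big)p_{xy}.
\end{equation}
Thus $\Phi$ preserves positive semidefiniteness. It is also self-adjoint for $\langle p,p'\rangle=\tr p^*p'$, with eigenvalues in $[0,nh]$.

The truncation uses two finite groups acting on $\cH$. The group $\mathcal G_1$ permutes the $n$ tensor factors. The group $\mathcal G_2$ is generated by $\mathcal G_1$ and the operators $Z_i$ that multiply $\cH_x$ by $\omega^{x_i}$. An operator commutes with all the $Z_i$ exactly when it is block diagonal.

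The commutant of $\mathcal G_1$ has a basis indexed by the compositions of $n$ into $q^2r^2$ nonnegative parts. Its dimension is therefore at most
\begin{equation}
N=(n+1)^{q^2r^2}.
\end{equation}
For either group, an orthogonal decomposition of $\cH$ into irreducible subspaces has at most $N$ terms, since their projectors are linearly independent elements of this commutant.

Fix $\eta>0$ and set
\begin{equation}
L_1=e^{n(S(\rho)+\eta)},\qquad L_2=e^{n(S(\cD\rho)-\eta)}.
\end{equation}
Let $\Pi_1$ project onto the sum of all $\mathcal G_1$-irreducible subspaces of dimension at most $L_1$. Let $\Pi_2$ project onto the sum of all $\mathcal G_2$-irreducible subspaces of dimension greater than $L_2$. Then
\begin{equation}\label{ranks}
\operatorname{rank}\Pi_1\le NL_1,\qquad \operatorname{rank}(1-\Pi_2)\le NL_2 .
\end{equation}
Being a sum of isotypic projectors, $\Pi_1$ commutes with $\mathcal G_1$ and with its whole commutant. The projector $\Pi_2$ is block diagonal and lies in that commutant. Hence $\Pi=\Pi_1\Pi_2$ is a projector.

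We claim that the truncation hardly changes the unit-norm operator $\tau=T^{\otimes n}$. (For $\Pi_1$ this is a weak form of the concentration theorem of \cite{KW}.) By the law of large numbers, the eigenvalues of $\tau^2=\rho^{\otimes n}$ that are at least $1/L_1$ have sum $1-o(1)$. Their eigenvectors span a $\mathcal G_1$-invariant space of dimension at most $L_1$, which must lie in the range of $\Pi_1$. So $\tr(1-\Pi_1)\tau^2=o(1)$.

Similarly, the eigenvalues of $(\cD\rho)^{\otimes n}$ that exceed $e^{-n\eta/2}/L_2$ have sum $o(1)$. As $\Pi_2$ is block diagonal, (\ref{ranks}) gives
\begin{eqnarray}
\tr(1-\Pi_2)\tau^2&=&\tr(1-\Pi_2)(\cD\rho)^{\otimes n}\nonumber\\
&\le&o(1)+Ne^{-n\eta/2}=o(1).
\end{eqnarray}
Since $1-\Pi\preceq(1-\Pi_1)+(1-\Pi_2)$, the claim follows in the form
\begin{equation}\label{close}
\|\tau-\Pi\tau\Pi\|\le2\|(1-\Pi)\tau\|=o(1).
\end{equation}

We can now pose the eigenvalue problem. Let $\mathcal A$ be the real vector space of Hermitian operators $p$ that commute with $\mathcal G_1$ and satisfy $p=\Pi p\Pi$. Let $\gamma$ be the maximum of $\langle p,\Phi(p)\rangle$ on its unit sphere. By (\ref{blocks}), $\langle\tau,\Phi(\tau)\rangle=n(h-\Delta(T))$. Using $\Pi\tau\Pi\in\mathcal A$ as a trial vector, we find from (\ref{close}) that
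\begin{equation}\label{gamma}
\gamma\ge n\big(h-\Delta(T)-o(1)\big).
\end{equation}

A maximizer can be taken positive semidefinite. Indeed, the positive and negative parts $p_\pm$ of $p$ belong to $\mathcal A$. Replacing $p_+-p_-$ by $p_++p_-$ keeps the norm and adds $4\langle p_+,\Phi(p_-)\rangle\ge0$ to the quadratic form. We fix such a maximizer $p\succeq0$. It satisfies $\Pi\Phi(p)\Pi=\gamma p$.

Because $\Pi_2$ commutes with each $E_{ij}$, we have $\Phi(p)=\Pi_2\Phi(p)\Pi_2$. Because $\Phi(p)$ commutes with $\mathcal G_1$, it commutes with $\Pi_1$. The eigenvalue equation therefore reads $\Pi_1\Phi(p)=\gamma p$, and so
\begin{equation}\label{super}
p':=\Phi(p)-\gamma p=(1-\Pi_1)\Phi(p)\succeq0 .
\end{equation}

Let $\delta>\Delta(T)$ and $d=\delta n$. By (\ref{gamma}), $c=d-nh+\gamma$ is at least $1$ for large $n$. From (\ref{blocks}),
\begin{eqnarray}\label{kernel}
f(x,y)&:=&\big(d-w(x-y)\big)\|p_{xy}\|^2\nonumber\\
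&=&\tr\big[(p'+cp)_{xy}\,p_{yx}\big].
\end{eqnarray}
This kernel is positive semidefinite. Indeed, if $u$ acts on $\cH_x$ as the scalar $u_x$, then
\begin{equation}
\sum_{x,y}\bar u_xu_yf(x,y)=\tr\big[u^*(p'+cp)u\,p\big]\ge0 .
\end{equation}
The choice $u=1$ also shows that $\sum_{x,y}f(x,y)\ge c\ge1$. Now $F_p(x-y)=\sum_zf(x+z,y+z)$, so $F_p$ meets all the conditions of (\ref{delsarte}), and
\begin{equation}\label{value}
v(F_p)\le d\,q^n\|\cD p\|^2 .
\end{equation}

It remains to estimate the last factor. The operator $\cD p$ is positive semidefinite, commutes with $\mathcal G_2$, and is supported in the range of $\Pi_2$. Each of its nonzero eigenvalues thus has multiplicity greater than $L_2$, and is at most $(\tr p)/L_2$. On the other hand, $(\tr p)^2\le\operatorname{rank}p\le NL_1$ by the Cauchy--Schwarz inequality. Hence $\|\cD p\|^2\le NL_1/L_2$, and (\ref{value}) becomes
\begin{equation}\label{finite}
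v(F_p)\le dN\,e^{n(\cR(T)+2\eta)} .
\end{equation}
As $N$ is polynomial in $n$ and $\eta$ is arbitrary, $R_q(\delta)\le\cR(T)$ whenever $\delta>\Delta(T)$. In particular $\cR(T)\ge0$.

To include the case $\delta=\Delta(T)$, note that admissible operators can be mixed. If
\begin{equation}\label{mix}
T=\sqrt{1-s}\,T'\oplus\sqrt s\,T''
\end{equation}
on $\C^q\otimes(\C^{r'}\oplus\C^{r''})$, then $\Delta(T)$ and $\cR(T)$ are the averages of their values at $T'$ and $T''$, with weights $1-s$ and $s$. So the nonincreasing function $B$ is convex, and hence continuous for $\delta>0$. This completes the proof of (a).

We turn to (b). Let $p\succeq0$ now be arbitrary, with $\sum_zF_p(z)>0$. Normalize it so that $\rho=p^2$ has trace one. The numbers $\|p_{xy}\|^2$ then form a probability distribution. Put
\begin{equation}
\delta_i=\sum_{x,y}w(x_i-y_i)\|p_{xy}\|^2 .
\end{equation}
Since $\sum_zF_p(z)=d-\sum_i\delta_i$, we have
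\begin{equation}\label{start}
\sum_i\delta_i<d,\qquad v(F_p)\ge q^n\|\cD p\|^2 .
\end{equation}

Let $(\alpha_k,e_k)$ and $(\beta_l,e'_l)$ be the eigenvalues and orthonormal eigenvectors of $\rho$ and $\cD\rho$. The operator $(\cD\rho)^{1/2}$ is block diagonal and has norm one. The inequalities of Cauchy--Schwarz and Jensen therefore give
\begin{eqnarray}\label{jensen}
\|\cD p\|&\ge&\tr\big[p\,(\cD\rho)^{1/2}\big]\nonumber\\
&=&\sum_{k,l:\,\alpha_k>0}\alpha_k|\langle e_k,e'_l\rangle|^2\sqrt{\beta_l/\alpha_k}\nonumber\\
&\ge&\exp\tfrac12\big[S(\rho)-S(\cD\rho)\big].
\end{eqnarray}
In the last step we used $\tr\rho\log\cD\rho=-S(\cD\rho)$.

We split this entropy difference one coordinate at a time. Let $\cD_i$ erase the blocks with $x_i\ne y_i$, and set
\begin{equation}
T_i=(\cD_1\cdots\cD_{i-1}\rho)^{1/2}.
\end{equation}
Regard $T_i$ as an admissible operator whose factor $\C^q$ is the $i$th coordinate, with everything else absorbed in $\C^r$. The entropies telescope, so (\ref{start}) and (\ref{jensen}) yield
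\begin{equation}\label{telescope}
\log v(F_p)\ge\sum_i\cR(T_i).
\end{equation}
By the count of arcs,
\begin{equation}\label{skew}
\Delta(T_i)=h-\sum_j\tr(E_{ij}T_iE_{ij}T_i),
\end{equation}
and $\delta_i$ is given by the same expression with $p$ in place of $T_i$.

We now invoke the theorem of Wigner and Yanase \cite{WY}: for Hermitian $E$, the function $\rho\mapsto\tr(E\rho^{1/2}E\rho^{1/2})$ is concave on positive semidefinite matrices. The map $\cD_1\cdots\cD_{i-1}$ is an average of conjugations by products of powers of $Z_1,\dots,Z_{i-1}$, and these commute with $E_{ij}$. It can therefore only increase each trace in (\ref{skew}), whence $\Delta(T_i)\le\delta_i$. Since $B$ is convex and nonincreasing, (\ref{telescope}) gives
\begin{equation}
\log v(F_p)\ge\sum_iB(\delta_i)\ge nB(d/n),
\end{equation}
which is (b).

For (c), let $T$ attain $B_r(\delta)$ and let $U$ be its range. Write $V:\C^q\otimes\C^r\to U$ for $T$ with this target, and $V_a$ for the restriction of $V$ to the $a$th copy of $\C^r$. For any surjective $V$, put $M=VV^*$ and $M_a=V_aV_a^*$. Then $T=(V^*V)^{1/2}$ has blocks $T_{ab}=V_a^*M^{-1/2}V_b$, so that
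\begin{equation}\label{pgm}
\|T_{ab}\|^2=\tr\big(M_aM^{-1/2}M_bM^{-1/2}\big).
\end{equation}
There are two cases.

Suppose first that some $V_a$ is not onto $U$. We then make the corresponding state more mixed, which is the mechanism behind the improvement in \cite{AG}. Choose a unit vector $\varphi\in U$ orthogonal to the range of $V_a$. Multiply $V$ by $\sqrt{1-t}$, append the column $\sqrt t\,\varphi$ to $V_a$, and append a zero column to every other $V_b$. This defines an admissible $T_t$ of size $r+1$.

The operators $M$ and $M_b$ are affine in $t$, and $M$ is invertible at $t=0$. By (\ref{pgm}), $\Delta$ changes by $O(t)$, and so does $S(T_t^2)=S(M)$. The nonzero spectrum of $\cD(T_t^2)$ consists of the old eigenvalues multiplied by $1-t$, together with $t$. Hence
\begin{equation}
\cR(T_t)=\cR(T)-t\log(1/t)+O(t).
\end{equation}
A block diagonal admissible operator has $(\Delta,\cR)=(0,\log q)$. Mixing it in through (\ref{mix}) with weight $O(t)$ restores $\Delta\le\delta$ at a cost $O(t)$. For small $t$ the net change of $\cR$ is negative.

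Suppose next that every $V_a$ is onto $U$. Choose $\varphi\ne0$ in $U$ and a vector $\xi=(\xi_0,\xi_1,0,\dots,0)$ with $V_0\xi_0=\varphi=-V_1\xi_1$. Then $T\xi=0$. Let $T_t$ be $T+t\xi\xi^*$ divided by its norm. Since $w(1)=1$, expansion gives
\begin{equation}
\Delta(T_t)=\Delta(T)-4t\langle\varphi,M^{-1/2}\varphi\rangle+O(t^2).
\end{equation}
Meanwhile $T_t^2=T^2+O(t^2)$, so $\cR$ changes by only $O(t^2\log(1/t))$. The operator of size $1$ with all entries equal to $1/q$ has $(\Delta,\cR)=(D,0)$. For a small constant $c'>0$, we can mix it in with weight $c't$ and keep $\Delta\le\delta$. The value of $\cR$ becomes $(1-c't)\cR(T)+o(t)$. This is smaller than $\cR(T)$, because $\cR(T)\ge R_q(\delta)>0$ by (a) and (\ref{classical}). The theorem is proved.

Let us now specialize $T$, taking $r=1$. The choice $T_{ab}=\sqrt{Q_aQ_b}$ gives $\cR=\log q-H(Q)$ and
\begin{equation}\label{elias}
\Delta=D-\sum_{k\ne0}\lambda_k|\hat Q_k|^2,\qquad \hat Q_k=\sum_aQ_a\omega^{ka}.
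\end{equation}
This is the Elias bound in its sharper form. If $Q$ has mean weight at most $\theta\le D$, then $\sum_k\lambda_k=D$ and the Cauchy--Schwarz inequality give $\Delta\le D-(D-\theta)^2/D$, which recovers (\ref{classical}). By (c), $B$ is strictly smaller at every $0<\delta<D$.

For $q=2$, let $T^2$ have diagonal $(\alpha,1-\alpha)$ and eigenvalues $(\beta,1-\beta)$. Then $\cR=\log2-H(\alpha,1-\alpha)+H(\beta,1-\beta)$ and
\begin{equation}
\Delta=2\,\frac{\alpha(1-\alpha)-\beta(1-\beta)}{1+2\sqrt{\beta(1-\beta)}} .
\end{equation}
This is the second MRRW bound. Its Lee analogue is thus $B_1$, a minimum over $q\times q$ matrices.

The analogue of the first bound comes from circulant matrices. Given a distribution $P$ on $\Z_q$, take $T_{ab}=q^{-1}\sum_k\sqrt{P_k}\,\omega^{k(a-b)}$. The diagonal of $T^2$ is uniform, and (\ref{fourier}) leads to
\begin{equation}\label{first}
R_q(\delta)\le H(P),\quad \delta=D-\sum_{k\ne l}\lambda_{k-l}\sqrt{P_kP_l},
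\end{equation}
provided $\delta>0$.

Consider $\delta=D-\varepsilon$ with $\varepsilon\to0$. Let $\sigma^2=\sum_{k\neq0}\lambda_k^2$, which is the variance of the weight of a uniform letter. Choose $P_0=1-t^2$ and $P_k=t^2\lambda_k^2/\sigma^2$ for $k\ne0$. The sum in (\ref{first}) is then at least $2t\sigma\sqrt{1-t^2}$, while $H(P)=2t^2\log(1/t)+O(t^2)$. Together with the expansion of $G$ at $D$, this gives
\begin{equation}\label{edge}
1-o(1)\le\frac{R_q(D-\varepsilon)}{\varepsilon^2/2\sigma^2}\le\log\frac1\varepsilon+O(1).
\end{equation}

The earlier upper bounds are weaker here. Pinsker's inequality gives $|\hat Q_k|^2\le2(\log q-H(Q))$ for $k\ne0$, so by (\ref{elias}) the Elias bound is never below $\varepsilon/2D$. As for embeddings, let $m$ be the number of nonzero $\lambda_k$, which is $q/2$ for even $q$ and $q-1$ for odd $q$. Formula (\ref{fourier}) places the code on the unit sphere of $\mathbb R^{mn}$, with inner products at most $\varepsilon/D$. The bound of \cite{KL} then has the order found in (\ref{edge}), but with $m/D^2$ in place of $1/\sigma^2$. For even $q$, the isometric embedding in a binary space of length $qn/2$ gives that same constant. The ratio $m\sigma^2/D^2$ exceeds $1$ for all $q\ge5$, since the nonzero $\lambda_k$ are then not all equal. For even $q$ it is $(q^2+8)/6q$.

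A simple instance of (\ref{first}) for $q\ge5$ is $P_0=1-2s$, $P_{\pm1}=s$, for which
\begin{equation}\label{three}
\delta=D-4\lambda_1\sqrt{s(1-2s)}-2\lambda_2s .
\end{equation}
Table~\ref{tab} shows that at $s=0.01$ it already roughly halves the upper bound in (\ref{classical}).

\begin{table}[h]
\caption{Rates in nats at the distances (\ref{three}) for $s=0.01$, with the distances rounded up.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$q$&$\delta$&$G(\delta)$&Bound (\ref{first})&Elias bound (\ref{classical})\\
\hline
5&0.992&0.04&0.112&0.22\\
6&1.237&0.04&0.112&0.22\\
7&1.428&0.04&0.112&0.23\\
8&1.663&0.04&0.112&0.23
\end{tabular}
\end{ruledtabular}
\end{table}

In summary, both MRRW bounds extend to Lee codes over every alphabet, and the best exponent obtainable from functions of the form (\ref{form}) is exactly $B(\delta)$. The proofs of (a) and (b) use only that a constant minus $w(a-b)$ is a positive semidefinite kernel on a finite abelian group. They therefore apply as well to the $q$-ary Hamming metric and to the squared Euclidean distance of phase-shift keying. We have not determined $R_q(\delta)$ itself: the logarithmic gap in (\ref{edge}) is the same one that remains for binary codes. Nor have we decided whether solutions of Delsarte's program outside the class (\ref{form}) can go below $B$ when $q\ge5$.

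\end{document}
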